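# Interacting quantum fields on a layered anti de Sitter space and logarithmic conformal field theories of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaviani and Ghezelbash found that free fields on two layers of AdS$_{d+1}$ give a logarithmic conformal field theory of rank two on the boundary. We extend their scalar result to interacting quantum fields, for every dimension $d$, every rank $r$ and every weight $\Delta>d/2$. At small but finite coupling we construct the functional integral on $N$ layers in infinite volume. After a tuning of $r$ mass parameters, all its $n$-point functions have boundary limits. These limits are conformally covariant, form an exact Jordan cell of rank $r$, and are not Gaussian.

## 1 Introduction

The isometries of anti de Sitter space (AdS) act on its boundary as conformal transformations, a fact which underlies the AdS/CFT correspondence [1]. We work on Euclidean AdS$_{d+1}$, denoted $X$, with points $x=(z,\mathbf x)$ and metric

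$$ds^2=\frac{dz^2+d\mathbf x^2}{z^2},\qquad z>0,\quad \mathbf x\in\mathbb R^d. \tag{1.1}$$

For a quantum bulk field, the boundary correlators are the leading coefficients of the bulk correlators as $z\to0$ [2]. With an interaction, the problem is to show that such coefficients exist.

Kaviani and Ghezelbash [3] obtained the singleton, or dipole, action [4] from a non-commutative geometry made of two AdS layers. Its boundary theory is a logarithmic conformal field theory (LCFT) of rank two [5,6]. They treated free fields, and proposed that interacting fields on the layers would also define a quantum theory on the boundary.

Free models of any rank were later found in [7]. Interactions have been studied at tree level [5,8] and at large spin [9]. The splitting of the rank two cell by a mass term was recently computed for classical fields [10]. For ordinary fields, bulk loops are understood order by order [11].

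On the constructive side, Gottschalk and Thaler [12] defined the boundary generating functional with a volume cutoff, which breaks conformal invariance. For a regularized $\phi^4$ model of large mass, they found that the functional becomes trivial when this cutoff is removed. Logarithmic correlators have been established rigorously in special planar models such as percolation [13]. We know of no earlier non-perturbative construction of an interacting holographic LCFT.

This article gives such a construction, for correlators at distinct points, in any dimension and of any rank. Sections 2 and 3 recall logarithmic multiplets and invariant kernels. Section 4 defines the model and states the result. Sections 5 and 6 construct the bulk theory and its exact propagator, and sections 7 and 8 treat the boundary.

## 2 A brief review of logarithmic multiplets

Fields $\mathcal O_1,\dots,\mathcal O_r$ form a Jordan cell of rank $r$ and weight $\Delta$ [14,8] if their correlators are unchanged by the substitution

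$$\mathcal O_l(\mathbf x)\ \to\ \Omega(\mathbf x)^{\Delta}\sum_{m=0}^{r-l}\frac{(\ln\Omega(\mathbf x))^m}{m!}\,\mathcal O_{l+m}(\mathbf x'). \tag{2.1}$$

Here $\mathbf x\mapsto\mathbf x'$ is any Möbius transformation and $\Omega$ is its scale factor. The two-point functions can be written as

$$\langle\mathcal O_l(\mathbf x)\mathcal O_m(\mathbf y)\rangle=\operatorname*{Res}_{s=\Delta}\ \frac{\beta(s)\,(s-\Delta)^{l+m-2}}{|\mathbf x-\mathbf y|^{2s}}. \tag{2.2}$$

If $\beta$ has a pole of order exactly $r$, this matrix is non-degenerate. For $r=2$ its entries are $0$, $c$ and $c'-2c\ln|\mathbf x-\mathbf y|$, each divided by $|\mathbf x-\mathbf y|^{2\Delta}$. These are the correlators found in [3].

By an LCFT of rank $r$ we mean a family of $n$-point functions at distinct points, for all $n$, that is continuous, permutation symmetric and obeys (2.1), with non-degenerate two-point functions. We call it interacting if some connected function with $n>2$ is non-zero.

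## 3 A brief review of invariant kernels on AdS

We collect some standard harmonic analysis [15]. Let $\rho$ be the geodesic distance, $dy$ the volume element and $(\cdot,\cdot)$ the $L^2(X)$ pairing. The function $e^{-s\rho}$ is square integrable for $s>d/2$. Fix $\Delta>d/2$ and put

$$K=-\nabla^2+\Delta(\Delta-d),\qquad \zeta(s)=\Delta(\Delta-d)-s(s-d).$$

Then $K\ge(\Delta-d/2)^2$ and $Kz^s=\zeta(s)z^s$. For a boundary point $\mathbf x$ and $y=(z_y,\mathbf y)$, put

$$\Psi_{\mathbf x}(y)=z_y/R^2,\qquad R^2=z_y^2+|\mathbf y-\mathbf x|^2 .$$

For real $s\ge d/2$, let $\mathcal A_s$ be the set of isometry invariant kernels $k(x,dy)$ with

$$\|k\|_{(s)}=z_x^{-s}\int |k|(x,dy)\,z_y^{s}<\infty .$$

This is a commutative Banach algebra with unit. The factor $(z_y/z_x)^s$ can be replaced by its spherical mean, which increases with $s$ and is comparable to $e^{(s-d)\rho}$ for $s>d/2$. Hence the norms increase with $s$. Also, for $s>d/2$ and $c\ge0$, $k\in\mathcal A_{s+c}$ implies $e^{c\rho}k\in\mathcal A_s$.

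For any point $o$ we have

$$\|k\|_{L^2\to L^2}\le\|k\|_{(s)},\qquad |k|\,\Psi_{\mathbf x}^s=\|k\|_{(s)}\Psi_{\mathbf x}^s,\qquad |k|\,e^{-s\rho(\cdot,o)}\le\|k\|_{(s)}e^{-s\rho(\cdot,o)}. \tag{3.1}$$

The first relation is Schur's test. The second holds because $\Psi_{\mathbf x}$ is the coordinate $z$ after an inversion. To check the third at $x$, choose coordinates with $x$ vertically below $o$. Then $e^{-\rho(y,o)}\le z_y/z_o$, with equality at $y=x$.

For $k\in\mathcal A_a$, define $\hat k(s)$ by $kz^s=\hat k(s)z^s$. This function is holomorphic in $d-a<\operatorname{Re}s<a$, continuous on the closure, and bounded by $\|k\|_{(a)}$. On $\operatorname{Re}s=d/2$ it is the spectral multiplier of $k$.

The resolvent $(K-\zeta(s))^{-1}$ has the kernel

$$\mathcal G_s(\rho)=c_s\,e^{-s\rho}\,{}_2F_1\!\left(s,\tfrac d2;s+1-\tfrac d2;e^{-2\rho}\right),\qquad c_s=\frac{\Gamma(s)}{2\pi^{d/2}\,\Gamma(s+1-\frac d2)} .$$

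It lies in $\mathcal A_a$ when $\operatorname{Re}s>a$. In particular, $(K-\zeta)^{-1}\in\mathcal A_a$ whenever $\operatorname{Re}\zeta<\zeta(a)$.

For $\rho\ge1$ and $d/2\le\operatorname{Re}s\le a$, the series and Stirling's formula give $|\mathcal G_s(\rho)|\le C|s|^{d/2-1}e^{-\rho\operatorname{Re}s}$. By Stone's formula, an invariant operator with multiplier $\hat G=O(|s|^{-2N})$, where $2N>d+1$, has the kernel

$$G(\rho)=\frac1{2\pi i}\int_{d/2-i\infty}^{d/2+i\infty}(2s-d)\,\hat G(s)\,\mathcal G_s(\rho)\,ds. \tag{3.2}$$

## 4 The $N$-layer AdS space and its scalar field lagrangian

A scalar on $N$ layers is an element of $C^\infty(X)\otimes\mathbb C^N$. We take it real and start from the $N$-layer version of the component action of [3], with an interaction added:

$$\frac12\int\Big[\sum_i\big(\epsilon_i|\nabla\phi_i|^2+m_i\phi_i^2\big)+\sum_{i<j}M_{ij}(\phi_i-\phi_j)^2\Big]+\lambda\int V(\phi). \tag{4.1}$$

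The signs $\epsilon_i$ are the grading, the constants $m_i,M_{ij}$ are real, and $\phi$ is a fixed linear combination of the $\phi_i$.

We specify these data through a polynomial

$$P(\zeta)=\zeta^r(\zeta+1)^{N-r}+p(\zeta),\qquad \deg p<r. \tag{4.2}$$

On $\mathbb R[\zeta]/(P)$, let $\{A,B\}$ be the coefficient of $\zeta^{N-1}$ in $AB \bmod P$. This form is non-degenerate, and multiplication $\mathsf M$ by $\zeta$ is symmetric for it. Take the quadratic action $\frac12\int\{\Phi,(K-\mathsf M)\Phi\}$ and put $\phi=\{1,\Phi\}$. In an orthonormal basis this has the form (4.1).

For $N=r=2$ and $p=0$, write $\Phi=\phi_-+\phi_+\zeta$. The quadratic action becomes $\int(\phi_+K\phi_--\frac12\phi_-^2)$, with $\phi=\phi_+$. This is the singleton action of [3] with $M^2=-1$.

Polynomial division gives $\{1,(K-\mathsf M)^{-1}1\}=P(K)^{-1}$. Eliminating the $N-1$ fields that enter only quadratically therefore leaves

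$$\mathcal S[\phi]=\tfrac12(\phi,P\phi)+\lambda\int\chi\,V(\phi),\qquad P=P(K). \tag{4.3}$$

We have inserted a compactly supported cutoff $0\le\chi\le1$, and we define the quantum theory by (4.3). If $2N>d+1$ and $p$ is small, the Gaussian field with covariance $P^{-1}$ is continuous. Let $\nu_\chi$ be its law multiplied by $e^{-\lambda\int\chi V}$ and normalized, and let $\mathbb E$ be the expectation.

**Theorem.** *Let $d\ge1$, $\Delta>d/2$, $1\le r\le N$ and $2N>d+1$. Let $V\in C^3(\mathbb R)$ be even, with $|V''|,|V'''|\le1$. There are $\lambda_0,\delta>0$ such that, for every real $|\lambda|\le\lambda_0$, one can choose $p=O(\lambda)$ with the following properties.*

*(a) As $\chi\to1$, the moments of $\nu_\chi$ converge to the moments $W_n$ of an isometry invariant random field.*

*(b) For every $n$ and all distinct $\mathbf x_1,\dots,\mathbf x_n$, as the $z_i$ tend to zero,*

$$\frac{W_n(x_1,\dots,x_n)}{(z_1\cdots z_n)^{\Delta}}=\sum_{l_1,\dots,l_n=1}^r\ \prod_i\frac{(\ln z_i)^{l_i-1}}{(l_i-1)!}\,\Big\langle\prod_i\mathcal O_{l_i}(\mathbf x_i)\Big\rangle+O\Big(\sum_i z_i^{\delta}\prod_{m\ne i}|\ln z_m|^{r-1}\Big). \tag{4.4}$$

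*The coefficients defined by (4.4) form an LCFT of rank $r$ and weight $\Delta$.*

*(c) If $V$ is not a polynomial of degree at most two, this LCFT is interacting for all sufficiently small $\lambda\ne0$.*

An example is $V=\cos\phi$. For $d\le2$ the theorem applies to the two layers of [3], with no further field and no regulator.

Throughout the proof $\lambda$ and $p$ are small, and constants $C$ do not depend on $\lambda$, $p$ or $\chi$.

## 5 Stochastic quantization and the infinite volume limit

We use a Langevin equation, with a metric on field space adapted to the multiple zero of $P$. For $0<\mu\le1$ put

$$Q=(K+\mu)^r(K+1)^{N-r},\qquad g=PQ^{-1},\qquad w=1-\mu(K+\mu)^{-1}.$$

For $p=0$ we have $g=w^r$. Fix $b\in(d/2,\Delta)$ and make three choices, in this order.

1. The closed disc with diameter $[0,1]$ meets the unit circle only at $1$. We can therefore choose $\gamma\in(0,1)$ with $\operatorname{Re}\omega^r>-\gamma$ for all $\omega$ in this disc.

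2. Since $\|(K+\mu)^{-1}\|_{(b)}=(\zeta(b)+\mu)^{-1}$ and $\zeta(b)>0$, we can choose $\mu$ so small that $\|w^r-1\|_{(b)}<1-\gamma$.

3. Take $a\in(\Delta,\Delta+\frac12)$ with $\zeta(a)>-\mu/2$. The inverse of $w-\zeta/(\zeta+\mu)$ is a combination of $1$ and $(K-\zeta)^{-1}$. So the spectrum of $w$ in $\mathcal A_a$ lies in the closure of $\{\zeta/(\zeta+\mu):\operatorname{Re}\zeta\ge\zeta(a)\}$. This is the disc with diameter $[\zeta(a)/(\zeta(a)+\mu),\,1]$. Choose $a$ so close to $\Delta$ that $\operatorname{Re}\omega^r>-\gamma$ on this larger disc too.

By the spectral mapping theorem and the spectral radius formula, $\|e^{-tw^r}\|_{(a)}$ grows at an exponential rate below $\gamma$. Also $\|p(K)Q^{-1}\|_{(a)}\le C|p|$. With Duhamel's formula we obtain, for small $p$ and $\lambda$ and some $\eta<\gamma$,

$$\|e^{-tg}\|_{(a)}\le Ce^{\eta t},\qquad \|g-1\|_{(b)}+|\lambda|\,\|Q^{-1}\|_{(b)}\le1-\gamma. \tag{5.1}$$

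Let $\mathcal H$ be the Sobolev space $H^N(X)$ with norm $(f,Qf)^{1/2}$. Point masses belong to its dual $\mathcal H^*$. The kernel of $Q^{-1}$ is thus bounded, and by partial fractions it is $O(e^{-a\rho})$.

Write $U=\chi V''(\phi)$. The Hessian of $\mathcal S$ in $\mathcal H$ is $g+\lambda Q^{-1}U$, which lies between $\gamma$ and $2$ by (5.1). In particular $\nu_\chi$ is normalizable. The Langevin equation is

$$d\phi_t=-\big(g\phi_t+\lambda Q^{-1}\chi V'(\phi_t)\big)dt+\sqrt2\,dB_t, \tag{5.2}$$

where $B$ is the cylindrical Brownian motion of $\mathcal H$.

Let $T_t$ be its semigroup, $\Pi=1-\mathbb E$, $\|\cdot\|_q$ the $L^q(\nu_\chi)$ norm, and $\nabla$ the gradient in $\mathcal H$. We use the following consequences of the lower bound $\gamma$ on the Hessian [16]. The semigroup is symmetric in $L^2(\nu_\chi)$, and

$$\|T_t\Pi\|_{2\to2}\le e^{-\gamma t},\qquad \|T_t\|_{q\to1+(q-1)e^{2\gamma t}}\le1, \tag{5.3}$$

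$$\|\Pi F\|_q\le C_q\sup\|\nabla F\|_{\mathcal H},\qquad \operatorname{Cov}(F_1,F_2)=\int_0^\infty\mathbb E\,(\nabla F_1,\nabla T_tF_2)_{\mathcal H}\,dt. \tag{5.4}$$

The first bound in (5.4) also holds for the conditional measures along any closed subspace of $\mathcal H$.

These statements do not depend on the dimension and carry over by Galerkin approximation. To see this, take a positive continuous $f_0\in L^2(X)$ and complete $\mathcal H$ in the squared norm $\sum_{m\ge0}16^{-m}\|f_0\,g^mf\|_{L^2}^2$. On the resulting Hilbert space, (5.2) has trace class noise and a globally Lipschitz drift.

The linearized flow $D_{t,s}$ solves $\partial_tD=-(g+\lambda Q^{-1}U_t)D$. By (5.1) and (3.1), its norm is at most $e^{-\gamma(t-s)}$ on $L^2$, on $\mathcal H$, and for the norm $\sup|f|e^{b\rho(\cdot,y)}$. Therefore

$$|(D_{t,s}Q^{-1})(x,y)|\le Ce^{-\gamma(t-s)}e^{-b\rho(x,y)}. \tag{5.5}$$

We remove the cutoff by coupling stationary solutions and differentiating in the noise. Both devices are used for the decay of correlations in [17].

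Put $A_t=e^{-tg}Q^{-1}$ and $\xi_t=\sqrt2\int_{-\infty}^te^{-(t-s)g}dB_s$. The stationary process with law $\nu_\chi$ solves

$$\phi_t=\xi_t-\lambda\int_{-\infty}^tA_{t-s}\,\chi V'(\phi_s)\,ds .$$

Here the initial term has dropped out, because $e^{-tg}\phi\to0$ in probability for the Gaussian measure, and hence for $\nu_\chi$. This equation is a contraction for $\phi-\xi$ in mean square $\mathcal H$ norm. Its solution is thus a functional of $B$, and is odd because $V$ is even.

Let $\phi,\phi'$ be the solutions for cutoffs $\chi,\chi'$, and put $\mathcal E(x)=\mathbb E|\phi_0(x)-\phi_0'(x)|^2$. Shift $dB_t$ in the direction $f_t\,dt$, where $f$ is a unit vector of $L^2(\mathbb R;\mathcal H)$, and denote the derivative by a dot. Then $\dot\phi'_t=\sqrt2\int_{-\infty}^t D'_{t,s}f_s\,ds$ has norm at most $C$ in $L^2(\mathbb R\times X)$. Subtracting the two linearized equations gives

$$\dot\phi_0-\dot\phi_0'=-\lambda\int_{-\infty}^0D_{0,s}Q^{-1}(U_s-U_s')\,\dot\phi'_s\,ds .$$

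We have $|U-U'|\le|\phi-\phi'|+|\chi-\chi'|$, and $\phi-\phi'$ has mean zero. The Gaussian Poincaré inequality, (5.5) and Cauchy–Schwarz give

$$\mathcal E(x)\le C\lambda^2\int e^{-2b\rho(x,y)}\big(\mathcal E(y)+|\chi-\chi'|^2(y)\big)\,dy .$$

The kernel is integrable since $2b>d$, and $\mathcal E$ is bounded by (5.4). Iteration gives

$$\mathcal E\le\lambda^2\,k_0\,|\chi-\chi'|^2, \tag{5.6}$$

where $k_0$ is a fixed positive, integrable, invariant kernel.

By dominated convergence, $\phi_0(x)$ converges in mean square whenever $\chi\to1$ pointwise, uniformly in $p$. All moments converge by (5.4). The limit does not depend on the sequence of cutoffs, so it is isometry invariant. This proves (a), for all small $p$.

## 6 The self-energy and the exact propagator

We next show that the self-energy decays faster than the propagator. The method is a Feshbach reduction of the Helffer–Sjöstrand formula [18], as used for lattice spins in [19]. We combine it with hypercontractivity, so that one value of $\lambda_0$ serves for all moments.

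Fix $\chi$, and let $G$ be the covariance operator of $\nu_\chi$. For $j\in\mathcal H^*$ write $\phi(j)=(j,\phi)$, and put

$$v_t=\nabla T_t\phi(j),\qquad v=\int_0^\infty v_t\,dt,\qquad h=Gj .$$

By (5.4),

$$\mathbb E[F\,\phi(j)]=\mathbb E\,(\nabla F,v)_{\mathcal H},\qquad \mathbb E\,v=h. \tag{6.1}$$

The quantity $(v_t,f)_{\mathcal H}$ is the mean of $(j,D_{t,0}f)$ given $\phi_0$. Hence $v$ is bounded in $\mathcal H$, and (5.5) gives

$$|G(x,y)|\le Ce^{-b\rho(x,y)}. \tag{6.2}$$

Insert the identity $D_{t,0}=e^{-tg}-\lambda\int_0^tD_{t,s}Q^{-1}U_se^{-sg}ds$ and use the Markov property at time $s$. This gives $v_t=A_tj-\lambda\int_0^tA_sT_s(Uv_{t-s})\,ds$. Integrating over $t$,

$$v=P^{-1}j-\lambda\Lambda Uv,\qquad \Lambda=\int_0^\infty A_t\,T_t\,dt .$$

The operator $\Lambda$ is bounded on $L^2(\nu_\chi;L^2(X))$, commutes with $\Pi$, and equals $P^{-1}$ on non-random functions. Applying $\Pi$ and $\mathbb E$ in turn, we find

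$$v^\perp:=v-h=\sum_{m\ge1}(-\lambda\Lambda\Pi U)^mh, \tag{6.3}$$

$$(P+\Sigma)G=1,\qquad \Sigma f=\lambda\,\mathbb E\Big[U\sum_{m\ge0}(-\lambda\Lambda\Pi U)^mf\Big]. \tag{6.4}$$

To estimate these series, we claim that for $q\ge2$

$$\big\|T_{t_1}\Pi U(y_1)\cdots T_{t_m}\Pi U(y_m)\,1\big\|_q\le2^m\sqrt{q-1}\;e^{-\gamma(t_1+\dots+t_m)} .$$

Define $\tau$ by $e^{2\gamma\tau}=q-1$. Each $\Pi U(y)$ has norm at most $2$ on every $L^{q}$ space, which settles the case $\sum t_i\le\tau$. Otherwise, use the hypercontractive bound in (5.3) during the leftmost $\tau$ units of time, to pass from $L^2$ to $L^q$. Use the spectral gap during the remaining time. This proves the claim.

Now put

$$\ell=2(1+|Q^{-1}|)\int_0^\infty e^{-\gamma t}|e^{-tg}|\,dt,\qquad \kappa=1+\sum_{m\ge1}|\lambda|^{m-1}\ell^m .$$

Since $\eta<\gamma$, (5.1) gives $\|\kappa\|_{(a)}\le C$ for small $\lambda$. Applying $Q$ to a term of (6.3) only replaces its leftmost $A_t$ by $e^{-tg}$. The claim therefore yields

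$$\|v^\perp(x)\|_q+\|(Qv^\perp)(x)\|_q\le C_q|\lambda|\,(\kappa|h|)(x),\qquad |\Sigma f|\le|\lambda|\,\kappa|f|. \tag{6.5}$$

Let $\chi\to1$. By (6.2), $G_\chi\to G$ strongly on $L^2$. Let $\Sigma$ be a weak limit point of the $\Sigma_\chi$. It obeys the bound in (6.5), and $G=P^{-1}-P^{-1}\Sigma G$. So $G$ is injective, and being self-adjoint it has dense range. Since $G$ and $\Sigma G=1-PG$ are invariant, so is $\Sigma$. Thus

$$\|\Sigma\|_{(a)}\le C|\lambda|,\qquad \hat G(s)=\frac1{P(\zeta(s))+\hat\Sigma(s)}. \tag{6.6}$$

We can now tune the masses. Since $\zeta'(\Delta)\neq0$, we may regard $\hat\Sigma$ as a holomorphic function of $\zeta$ near $0$. Let $\mathcal T(p)$ be its Taylor polynomial of degree $r-1$. It is real, and $|\mathcal T(p)|\le C|\lambda|$.

The map $\mathcal T$ is continuous. For fixed $\chi$ the moments are continuous in $p$, as one sees by writing the Gaussian field as $P^{-1/2}$ applied to white noise. The limit $\chi\to1$ is uniform in $p$. By (6.2), $\hat G(s)$ and hence $\hat\Sigma(s)$ are then continuous in $p$ on $\operatorname{Re}s=d/2$. Vitali's theorem extends this to the open strip and to all $s$-derivatives.

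Brouwer's theorem now gives a $p=O(\lambda)$ with $p=-\mathcal T(p)$. For this choice $p+\hat\Sigma$ is divisible by $\zeta^r$. Use Cauchy's estimate near $\zeta=0$, and $\deg p<r$ elsewhere. Uniformly on $d/2\le\operatorname{Re}s\le a$, this gives

$$\hat G(s)^{-1}=\zeta^r\big[(\zeta+1)^{N-r}+O(\lambda)\big].$$

In this strip $|\zeta+1|\ge\frac12$. So the only singularity of $\hat G$ there is a pole of order exactly $r$ at $s=\Delta$.

For $\rho\ge1$, move the contour in (3.2) to $\operatorname{Re}s=a$, and use $\mathcal G_s=c_s(2\cosh\rho)^{-s}(1+O(e^{-2\rho}))$ in the residue. Since $G$ is bounded, we obtain for all $\rho$

$$G(\rho)=\operatorname*{Res}_{s=\Delta}\ \beta(s)(2\cosh\rho)^{-s}+O(e^{-a\rho}),\qquad \beta(s)=(d-2s)\,c_s\,\hat G(s). \tag{6.7}$$

The tuning cannot be omitted in general. Let $V_n$ be the mean of $V^{(n)}(\phi(x))$ in the theory with $\lambda=p=0$, defined by Gaussian integration by parts. Equations (6.4) and (6.5), and (5.6) with $\chi'=0$, give $\hat\Sigma=\lambda V_2+O(\lambda^2)$. If $p=0$ and $\lambda V_2\ne0$, Rouché's theorem shows that the multiple pole splits into $r$ simple poles, at $\zeta^r\simeq-\lambda V_2$.

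## 7 Correlation functions on the boundary

We reduce all $n$-point functions to (6.7) by the spatial Markov property, in the spirit of Nelson [20]. We first restore the cutoff $\chi$.

For an open set $O\subset X$, let $\mathcal H_O$ be the closure of $C_c^\infty(O)$ in $\mathcal H$. Split the Gaussian field into its component along $\mathcal H_O$ and the $P$-orthogonal remainder. Let $\mathbb E_O$ be the $\nu_\chi$-expectation conditioned on the remainder.

The first component vanishes outside $O$. Since $P$ is a differential operator, the spaces $\mathcal H_{O_i}$ of disjoint sets are $P$-orthogonal. Since the interaction is local, the corresponding components are conditionally independent. For $j_i$ supported in disjoint sets $O_i$, it follows that

$$\mathbb E\prod_i\phi(j_i)=\mathbb E\prod_i\mathbb E_{O_i}\phi(j_i). \tag{7.1}$$

Take for $O$ a Euclidean half-ball based on the boundary. Let $\sigma$ be the signed hyperbolic distance from its hemisphere, positive inside. All covariant derivatives of $\sigma$ are bounded. We claim that if $j\in\mathcal H^*$ is supported in $\{\sigma\ge6\}$ and $h=Gj$, then for $q\ge2$

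$$\|\mathbb E_O\phi(j)\|_q\le C_q\Big(\|h\|_{L^2(\sigma<5)}+|\lambda|\,\big\|\kappa|h|\big\|_{L^2(\sigma<5)}\Big). \tag{7.2}$$

By duality, it suffices to estimate $\mathbb E[F\phi(j)]$ for bounded functions $F$ of the remainder with $\|F\|_{q'}\le1$, where $1/q+1/q'=1$. Put $O'=\{\sigma<3\}$ and $F'=\mathbb E_{O'}F$. Then $\mathbb E[F\phi(j)]=\mathbb E[F'\phi(j)]$.

The function $F'$ is constant along $\mathcal H_{O'}$. For $f\in\mathcal H_O$, the function $F$ is constant along $f$, and the Cameron–Martin formula gives

$$\partial_fF'=-\operatorname{Cov}_{O'}(F,\partial_f\mathcal S),\qquad \partial_f\mathcal S=(f,P\phi)+\lambda\int\chi fV'(\phi).$$

This vanishes if $f$ is supported in $\{\sigma>3\}$, because $\partial_f\mathcal S$ is then fixed by the conditioning.

Let $\theta_0$ be a smooth function of $\sigma$, supported in $[2,4]$ and equal to $1$ near $3$. We have shown that $\partial_fF'=\partial_{\theta_0f}F'$ for every $f\in\mathcal H$. The gradient of $\partial_{\theta_0f}\mathcal S$ has norm at most $2\|\theta_0f\|_{\mathcal H}$. The conditional form of (5.4) therefore gives

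$$|\partial_fF'|\le C_q\,\|\theta_0f\|_{\mathcal H}\,\big(\mathbb E_{O'}|F|^{q'}\big)^{1/q'} .$$

By separability this holds almost surely for all $f$ at once. By (6.1) and Hölder's inequality,

$$|\mathbb E[F'\phi(j)]|\le C_q\,\big\|\,\|\theta_0v\|_{\mathcal H}\big\|_q .$$

Interior elliptic regularity, summed over a cover by small balls, bounds $\|\theta_0v\|_{\mathcal H}$ by the $L^2(1<\sigma<5)$ norms of $h$, $Ph$, $v^\perp$ and $Qv^\perp$. In this slab $Ph=-\Sigma h$. Minkowski's inequality and (6.5) now prove (7.2).

Given distinct boundary points $\mathbf x_i$, choose disjoint half-balls $O_i$ with $\mathbf x_i$ in the interior of the base of $O_i$. Define the seminorms

$$[h]_i=\big\|\kappa|h|\big\|_{L^2(\sigma_i<10)} .$$

For $j_i$ supported in $\{\sigma_i\ge10\}$, equations (7.1) and (7.2) with $q=n$ give

$$|W_n(j_1,\dots,j_n)|\le C_n\prod_i[Gj_i]_i . \tag{7.3}$$

For finite combinations of point masses, (6.2) lets us take $\chi\to1$ in this inequality. So in infinite volume, $W_n$ is a bounded multilinear form $\mathcal W_n$ in the functions $Gj_i$. It extends to their closures in these seminorms.

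It remains to expand $G$ in the seminorm. We drop the index $i$. Fix $\delta>0$ with $\Delta-\delta>d/2$ and $\Delta+3\delta\le a$, and put

$$u_{l,\mathbf x}=\operatorname*{Res}_{s=\Delta}\ \beta(s)(s-\Delta)^{l-1}\Psi_{\mathbf x}^{s},\qquad \Theta_{\mathbf x}=\big(\Psi_{\mathbf x}^{\Delta-\delta}+\Psi_{\mathbf x}^{\Delta+\delta}\big)(1+1/R)^{2\delta}.$$

For $x=(z,\mathbf x)$ we have

$$\frac1{2\cosh\rho(x,y)}=\frac{z\,\Psi_{\mathbf x}(y)}{1+z^2/R^2}.$$

The function $\Xi(\omega)=\operatorname{Res}_{s=\Delta}\beta(s)\omega^s$ satisfies $|\omega\,\Xi'(\omega)|\le C(\omega^{\Delta-\delta}+\omega^{\Delta+\delta})$ for $\omega>0$. Moreover $\ln(1+z^2/R^2)\le C(z/R)^{2\delta}$ and $e^{-a\rho}\le(2z\Psi_{\mathbf x})^{\Delta+\delta}$. So for $z\le1$, (6.7) gives

$$\Big|z^{-\Delta}G(x,\cdot)-\sum_{l=1}^r\frac{(\ln z)^{l-1}}{(l-1)!}\,u_{l,\mathbf x}\Big|\le Cz^\delta\,\Theta_{\mathbf x}. \tag{7.4}$$

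The function $\ln(1+1/R)$ is $1$-Lipschitz on $X$, and $e^{2\delta\rho}\kappa\in\mathcal A_{\Delta\pm\delta}$. Hence (3.1) gives $\kappa\Theta_{\mathbf x}\le C\Theta_{\mathbf x}$. On $\{\sigma<10\}$ the distance $R$ is bounded below, and polar coordinates about $\mathbf x$ show that $\Psi_{\mathbf x}^s$ is square integrable there for $s>d/2$. Thus $[\Theta_{\mathbf x}]\le C$, locally uniformly in $\mathbf x$.

Apply Lagrange interpolation in $\ln z$ to (7.4), at the nodes $z=e^{-t-m}$ with $0\le m<r$. This gives combinations $j^t_{l,\mathbf x}$ of $r$ point masses, independent of $\lambda$, such that for large $t$

$$|Gj^t_{l,\mathbf x}-u_{l,\mathbf x}|\le Ct^{r-1}e^{-\delta t}\,\Theta_{\mathbf x}. \tag{7.5}$$

So $u_{l,\mathbf x}$ lies in the closure, and we may define

$$\Big\langle\prod_i\mathcal O_{l_i}(\mathbf x_i)\Big\rangle=\mathcal W_n(u_{l_1,\mathbf x_1},\dots,u_{l_n,\mathbf x_n})=\lim_{t\to\infty}W_n(j^t_{l_1,\mathbf x_1},\dots,j^t_{l_n,\mathbf x_n}). \tag{7.6}$$

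The last expression is symmetric and does not depend on the half-balls. It is a locally uniform limit of continuous functions. Multilinearity and (7.4) give the expansion (4.4).

Let $\iota$ be the isometry that extends a Möbius map $\mathbf x\mapsto\mathbf x'$. It preserves $W_n$, and carries small half-balls and their seminorms to half-balls and their seminorms. Since $\Psi_{\mathbf x}\circ\iota^{-1}=\Omega(\mathbf x)\Psi_{\mathbf x'}$,

$$u_{l,\mathbf x}\circ\iota^{-1}=\Omega^\Delta\sum_{m=0}^{r-l}\frac{(\ln\Omega)^m}{m!}\,u_{l+m,\mathbf x'} .$$

Inserted in (7.6), this is the transformation law (2.1). Finally, sending both points to the boundary in (6.7) gives (2.2), with a pole of order exactly $r$. This proves (b).

## 8 The boundary theory is interacting

To compute the connected functions at small coupling, we must exchange the limits $\lambda\to0$ and $z\to0$. For this we show that, for $n\ge3$ and sources as in (7.3),

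$$|W_n^c(j_1,\dots,j_n)|\le C_n|\lambda|\prod_i[Gj_i]_i . \tag{8.1}$$

We again work with a cutoff and remove it at the end. Take $F=e^{i\phi(J)}$ in (6.1), divide by $\mathbb EF$ and expand in $J$. For $n\ge3$ this gives an identity between joint cumulants,

$$W_n^c(j_1,\dots,j_n)=\sum_{i\ge2}\big\langle(j_i,v_1^\perp);\ \phi(j_m),\,m\ne1,i\big\rangle^c, \tag{8.2}$$

where $v_1$ belongs to $j_1$. For square integrable sources, (6.5) and (5.4) then give

$$|W_n^c(f_1,\dots,f_n)|\le C_n|\lambda|\prod_i\|f_i\|_{L^2}. \tag{8.3}$$

We now replace each source $j$ by a square integrable one. Let $0\le\theta\le1$ be a smooth function of $\sigma$, equal to $0$ for $\sigma\le7$ and to $1$ for $\sigma\ge8$. Put $h=Gj$ and $f=(\theta P-P\theta)h$. Then $f$ is supported in $\{7\le\sigma\le8\}$, and elliptic regularity gives $\|f\|_{L^2}\le C[h]$.

From (6.4) and $\theta j=j$,

$$G(j-f)=\theta h-G\big((1-\theta)\Sigma\theta-\theta\Sigma(1-\theta)\big)h .$$

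The first term vanishes on $\{\sigma<5\}$ and is bounded by $|h|$. By (6.5), the second has $L^2$ norm at most $C|\lambda|[h]$. Hence (7.2) gives $\|\mathbb E_O\phi(j-f)\|_n\le C|\lambda|[h]$.

By (7.1), replacing every $j_i$ by $f_i$ changes the cumulant by at most $C|\lambda|\prod_i[Gj_i]_i$. Together with (8.3), this proves (8.1).

Next we evaluate (8.2) at fixed bulk points, for even $n\ge4$. By (6.3), $v_1^\perp=-\lambda\Lambda\Pi U\,G(\cdot,x_1)+O(\lambda^2)$ at each point, in every $L^q$. Therefore

$$W_n^c=-\lambda\sum_{i\ge2}\int_0^\infty\!dt\int\! dy\,\chi(y)\,G(y,x_1)\,A_t(x_i,y)\,\big\langle V''(\phi_t(y));\ \phi_0(x_m),\,m\ne1,i\big\rangle^c+O(\lambda^2).$$

By (5.6) with $\chi'=0$, replacing $\phi$ by $\xi$ changes the cumulant by $O(\lambda)$, uniformly in $t$ and $y$. Both $|G|$ and $\int|A_t|dt$ are $O(e^{-b\rho})$, so the resulting error is $O(\lambda^2)$, uniformly in $\chi$.

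The Gaussian cumulant is $(V_n+O(\lambda))\prod_{m\ne1,i}\mathcal C_t(y,x_m)$, where $\mathcal C_t=e^{-tg}P^{-1}$. Since $A_t=-\partial_t\mathcal C_t$, the sum over $i$ is a total $t$-derivative. In infinite volume we get

$$\lim_{\lambda\to0}\lambda^{-1}W_n^c(x_1,\dots,x_n)=-V_n\int\prod_iG^0(x_i,y)\,dy ,$$

where the superscript $0$ refers to $\lambda=p=0$.

By (8.1) and (7.5), the quantity $\lambda^{-1}W_n^c(j^t_{l_1,\mathbf x_1},\dots,j^t_{l_n,\mathbf x_n})$ converges as $t\to\infty$, uniformly in $\lambda$. The two limits may therefore be exchanged.

The product $\prod_i\Theta_{\mathbf x_i}$ is integrable. Away from the $\mathbf x_i$, its factors are bounded and square integrable. Near one $\mathbf x_i$, the angular integral converges because $n(\Delta-\delta)>d$. The radial integral is bounded by $\int_0^1R^{2\Delta-6\delta}\,dR/R$, which is finite because $6\delta<1<2\Delta$. Dominated convergence gives

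$$\lim_{\lambda\to0}\frac1\lambda\Big\langle\prod_i\mathcal O_{l_i}(\mathbf x_i)\Big\rangle^c=-V_n\int\prod_iu^0_{l_i,\mathbf x_i}(y)\,dy . \tag{8.4}$$

The function $u^0_{r,\mathbf x}$ is a non-zero multiple of the positive function $\Psi_{\mathbf x}^\Delta$. So the integral is non-zero for $l_1=\dots=l_n=r$.

If $V''$ is not constant, completeness of the Hermite polynomials gives an even $n\ge4$ with $V_n\ne0$. For $V=\cos\phi$ one can take $n=4$. This proves (c) and completes the proof of the theorem.

## 9 Conclusions

The scalar correspondence of [3] between layered AdS and LCFT holds for interacting quantum fields, at finite coupling and for all $n$-point functions. It yields interacting logarithmic theories of every rank, in every dimension and for every weight $\Delta>d/2$. Bulk fluctuations generically split the multiple pole of the free propagator, and $r$ mass parameters suffice to restore it exactly at the prescribed weight. By (8.4), contact Witten diagrams of the kind computed in [5,8] are the leading terms of exactly defined correlators.

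The result has the following limits.

- The coupling is small and $V''$ is bounded, so $\phi^4$ is not covered.
- If $2r\le d+1$, the action contains $N-r$ additional massive layers, which we do not remove.
- We construct correlators at distinct points, and have not proved an operator product expansion.
- The spinor model of [3] is not treated, since our estimates need a positive bulk measure.
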